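\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainresult}{Main Result}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=2pt,topsep=4pt}

\title{Short proofs of universal optimality on Lee tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang recently proved that the two checkerboards minimize every completely
monotone energy among sets filling half of a product of even cycles. We give
a short proof, including uniqueness. One double count writes each binomial
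moment of the Lee distance, up to normalization, as a sum of squares of
integers of prescribed parity. For a checkerboard all these integers are
$0$ or $\pm1$. We also give short proofs of Zhang's other two main results.
For the classification at the independence number of $\Z_q^n$, a single
competitor with a telescoping Fourier transform settles every negative case.
For the characterization at density $1/5$ in $\Z_5^n$, the required bounds
and their equality cases follow from a coefficientwise inequality of
arithmetic and geometric means.
\end{abstract}

\section{Introduction}

Place $M$ particles at distinct sites of the torus
$G=\prod_{i=1}^n\Z_{q_i}$, $q_i\ge2$, and let two particles at Lee distance
$r$ interact through a potential $f(r)$. The Lee distance $d$ is the path
metric of the product of cycles, which has diameter
$D=\sum_i\lfloor q_i/2\rfloor$. The mean and maximum individual energies of
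the occupied set $A$ are
\[
E_f(A)=\frac1M\sum_{x\in A}\sum_{y\in A\setminus\{x\}}f(d(x,y)),
\qquad
E_f^{\max}(A)=\max_{x\in A}\sum_{y\in A\setminus\{x\}}f(d(x,y)).
\]
With $\Delta f(r)=f(r+1)-f(r)$, call $f:\{1,\ldots,D\}\to\R$
\emph{completely monotone} if $(-1)^k\Delta^kf(r)\ge0$ for $k\ge0$ and
$1\le r\le D-k$. Call $A$ \emph{universally optimal} if, for every such $f$,
no set of the same size has smaller $E_f$. This notion goes back to Cohn and
Kumar~\cite{CK} on spheres, and to Cohn and Zhao~\cite{CZ} in the discrete
form used here.

Bouman, Draisma, and van Leeuwaarden~\cite{BDL} conjectured that, for even
side lengths and reasonable repulsive potentials, the checkerboards are the
only optimal ways to fill half the torus. Their eigenvalue method covers
strictly completely monotone potentials when each side is two or divisible by
four. Zhang~\cite{Zhang} removed the restriction on the sides and proved two
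further theorems about Lee tori. The three results below are the three main
results of~\cite{Zhang}, at full strength. Our contribution is to simplify
their proofs, and we assume nothing from that paper.

\begin{mainresult}[Theorem~\ref{thm:checkerboard}]\label{main:1}
Let all $q_i$ be even and let $f$ be completely monotone. Among sets of size
$|G|/2$, both $E_f$ and $E_f^{\max}$ are minimized by the two checkerboards,
that is, by the parity classes of $\sum_ix_i$. If $D\ge2$ and
$(-1)^{D-1}\Delta^{D-1}f(1)>0$, neither energy has another minimizer.
\end{mainresult}

The idea of using the integrality of point counts in boxes is Zhang's.
In~\cite[Section~3]{Zhang} it is implemented by deriving a generating function
expansion of the kernels $\binom{D-d}{j}$ into box autocorrelations, checking
that the weights are nonnegative, and bounding the second moment of the counts
for each box shape. For Main Result~\ref{main:1} we need none of these steps.
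Call a set a \emph{slab} if it is obtained by confining one coordinate $x_i$
to $\lfloor q_i/2\rfloor$ consecutive values. Then
\[
D-d(x,y)=\text{the number of slabs containing both $x$ and $y$}.
\]
Thus $\binom{D-d(x,y)}j$ counts sets of $j$ slabs, and its quadratic form is
an unweighted sum of squares. A checkerboard minimizes each square
separately, by parity.

The ingredients of this observation are familiar elsewhere. The displayed
count describes an isometric embedding of $G$ in a Johnson graph
(see~\cite{Chepoi} for such embeddings), which for even sides is essentially
the Gray map. The analogous double count in Hamming space gives the
combinatorial meaning of the binomial moments of Ashikhmin and
Barg~\cite{AB}. The case $j=1$ parallels the hemisphere identity of Bilyk,
Dai, and Matzke~\cite{BDM}.

The second result concerns \emph{independent} sets, which have no pair at
distance one.

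\begin{mainresult}[Theorem~\ref{thm:classification}]\label{main:2}
For sets of size $\lfloor q/2\rfloor q^{n-1}$ in $\Z_q^n$, the existence of a
universal optimum is equivalent to the existence of a common minimizer of the
potentials $c^r$, $0<c<1$. Both hold if and only if $q$ is even, $q=3$, $n=1$,
or $(q,n)=(5,2)$. For these parameters the universal optima, the minimizers of
any one potential $c^r$, and the maximum independent sets coincide, and any
two of them are related by a Lee isometry.
\end{mainresult}

As in~\cite{Zhang}, nonexistence comes from comparing the limits $c\to0$ and
$c\to1$, and the task is to beat a maximum independent set near $c=1$. Zhang
uses a four-point exchange for $n=2$. For $n\ge3$ a second construction is
analyzed by a reduction to $n=3$ and an inequality between rational functions.
We use one set in all cases, defined by the linear form
$2x_1+4x_2+\cdots+2^nx_n$. The relevant Fourier product telescopes, and the
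comparison reduces to $\pi^4<98$.

For the third result, write $\nu_r(A)$ for the number of two-element subsets
of $A$ of diameter $r$.

\begin{mainresult}[Theorem~\ref{thm:quinary}]\label{main:3}
Let $n\ge2$. Among sets of size $5^{n-1}$ in $\Z_5^n$, the universal optima
are exactly the minimizers of $(2n-1)\nu_1+\nu_2$.
\end{mainresult}

Here we keep Zhang's Fourier reduction to products of two linear polynomials
and simplify the inequality at its core, \cite[Lemma~6.1]{Zhang}. After common
factors are cancelled, one differentiation proves it for both parities of $n$
and all degrees. The same argument gives the equality cases, which
in~\cite{Zhang} take a separate computation.

Section~\ref{sec:prelim} reduces energies to binomial moments, and
Section~\ref{sec:slabs} proves the slab identity.
Sections~\ref{sec:checkerboard}, \ref{sec:independent}, and~\ref{sec:quinary}
prove the three main results in order.

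\section{Preliminaries}\label{sec:prelim}

Put $V=|G|$ and $s_i=\lfloor q_i/2\rfloor$. Minimization is always over sets
of a fixed size $M$. The \emph{binomial moments} of such a set are
\[
m_j(A)=\sum_{x,y\in A}\binom{D-d(x,y)}{j}\qquad(0\le j\le D).
\]
In particular,
\begin{equation}\label{eq:top}
m_{D-1}=DM+2\nu_1,\qquad
m_{D-2}=\binom D2M+2\bigl((D-1)\nu_1+\nu_2\bigr),
\end{equation}
where the second formula assumes $D\ge2$. The following standard reduction is
essentially~\cite[Lemma~4]{CZ}.

\begin{lemma}\label{lem:moments}
Put $\gamma_j=(-1)^j\Delta^jf(D-j)$ for $0\le j<D$. If $|A|=|C|=M$, then
\begin{equation}\label{eq:gap}
M\bigl(E_f(A)-E_f(C)\bigr)
=\sum_{j=0}^{D-1}\gamma_j\bigl(m_j(A)-m_j(C)\bigr).
\end{equation}
Consequently:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $C$ is universally optimal if and only if it minimizes every $m_j$.
\item If $C$ is universally optimal and independent, and $f$ is completely
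monotone with $\gamma_{D-1}>0$, then every minimizer of $E_f$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Newton's interpolation formula for $k\mapsto f(D-k)$ reads
$f(r)=\sum_{j<D}\gamma_j\binom{D-r}j$. Summing over pairs gives
\eqref{eq:gap}, since the diagonal terms of $m_j(A)$ and $m_j(C)$ cancel.
Part (a) follows because a completely monotone $f$ has all $\gamma_j\ge0$,
each $\binom{D-r}j$ is completely monotone by Pascal's rule, and $m_D=M$ is
fixed. In (b) all terms on the right of \eqref{eq:gap} are nonnegative. A
minimizer $A$ therefore has $m_{D-1}(A)=m_{D-1}(C)$, and \eqref{eq:top} gives
$\nu_1(A)=\nu_1(C)=0$.
\end{proof}

\section{Slab identity for binomial moments}\label{sec:slabs}

An \emph{arc} of $\Z_q$ is a set of cyclically consecutive residues, possibly
empty or full. A \emph{box} is a product of arcs. The $q_i$ slabs in direction
$i$ are
\[
\bigl\{x\in G:x_i\in\{a,a+1,\ldots,a+s_i-1\}\bigr\},\qquad a\in\Z_{q_i}.
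\]
The letter $J$ always denotes a set of slabs, in any directions, and $B_J$
denotes their intersection, with $B_\varnothing=G$.

\begin{lemma}\label{lem:slabs}
Every $B_J$ is a box, and for every $g:G\to\R$ and $j\ge0$,
\begin{equation}\label{eq:slabs}
\sum_{x,y\in G}g(x)g(y)\binom{D-d(x,y)}j
=\sum_{|J|=j}\Bigl(\sum_{x\in B_J}g(x)\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take two points of $\Z_{q_i}$ at distance $\ell$. An arc of $s_i$ points is a
path with fewer than $q_i/2$ edges. So it contains both points exactly when
$\ell<s_i$ and it contains the unique shortest path between them. Hence an
intersection of such arcs is connected, and $B_J$ is a box.

It also follows that exactly $s_i-\ell$ such arcs contain both points. Summing
over $i$, exactly $D-d(x,y)$ slabs contain both $x$ and $y$. The binomial
coefficient in \eqref{eq:slabs} therefore counts the $J$ of size $j$ with
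$x,y\in B_J$. Expanding the squares proves the identity.
\end{proof}

\section{Universally optimal sets at half occupancy}\label{sec:checkerboard}

\begin{theorem}\label{thm:checkerboard}
Let all $q_i$ be even, let $M=V/2$, and let $f$ be completely monotone. Each
checkerboard minimizes $E_f$ and $E_f^{\max}$. If
$(-1)^{D-1}\Delta^{D-1}f(1)>0$, every minimizer of either energy is a
checkerboard.
\end{theorem}

\begin{proof}
Let $|A|=V/2$, and let $g=2\cdot\mathbf1_A-1$ be $1$ on $A$ and $-1$ elsewhere.
The row sum $\kappa_j=\sum_{y\in G}\binom{D-d(x,y)}j$ does not depend on $x$,
so \eqref{eq:slabs} becomes
\[
4m_j(A)-V\kappa_j=\sum_{|J|=j}\Bigl(\sum_{x\in B_J}g(x)\Bigr)^2.
\]
Whatever $A$ is, the inner sum is an integer with the parity of $|B_J|$. For
a checkerboard $C$ we have $g(x)=\pm\prod_i(-1)^{x_i}$, so the inner sum is a
product of alternating sums over arcs and equals $0$ or $\pm1$. This is the
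least absolute value that its parity allows. Thus $C$ minimizes every square,
hence every $m_j$, and $C$ is universally optimal.

Translations preserving $C$ act transitively on it, so all its points have
the same energy. As in~\cite[Section~2]{BDL}, this gives
\[
E_f^{\max}(A)\ge E_f(A)\ge E_f(C)=E_f^{\max}(C).
\]
Hence $C$ minimizes $E_f^{\max}$, and every minimizer of $E_f^{\max}$ also
minimizes $E_f$.

The strict inequality in the statement says $\gamma_{D-1}>0$. A minimizer $A$
is then independent by Lemma~\ref{lem:moments}(b). For each unit vector $e_i$,
the set $A+e_i$ is disjoint from $A$ and has size $V/2$, so it is the
complement of $A$. Thus $g$ changes sign along every edge, and $A$ is a
checkerboard.
\end{proof}

This proves Main Result~\ref{main:1}. The hypotheses hold for every
nonconstant smooth $f$ on $(0,\infty)$ with $(-1)^kf^{(k)}\ge0$ for all $k$.
Indeed, by Bernstein's theorem~\cite[Chapter~IV]{Widder} such a function is
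$f(r)=\int_{(0,1]}c^r\,d\mu(c)$ for a positive measure $\mu$ not concentrated
at $1$, and so $(-1)^k\Delta^kf(r)=\int c^r(1-c)^k\,d\mu(c)>0$.

\section{Universally optimal sets at the independence number}
\label{sec:independent}

In this section $G=\Z_q^n$, $s=\lfloor q/2\rfloor$, and $M=sq^{n-1}$. Put
\[
I=\{0,1,\ldots,s-1\},\qquad S=\{0,2,\ldots,2s-2\},\qquad
C=\{x\in G:x_1+\cdots+x_n\in S\}.
\]
A \emph{line} is a coset of one of the $n$ cyclic factors. The \emph{stripe}
$C$ is independent and has $s$ points on every line. No independent set has
more than $s$ points on a line, so the independence number is $M$.

For odd $q$ the next lemma is due to Arras and Joos~\cite[Lemma~3.4]{AJ}. We
include a short proof.

\begin{lemma}\label{lem:stripe}
Every independent set $A$ of size $M$ is carried to $C$ by a translation and
sign changes of coordinates.
\end{lemma}

\begin{proof}
For even $q$, see the end of the proof of Theorem~\ref{thm:checkerboard}. Let
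$q=2s+1$. On each line $A$ has $s$ points, with cyclic gaps at least $2$ that
sum to $2s+1$, so these points form a translate of $S$. Hence
$A=\{(x,x_n):x_n\in S+h(x)\}$ for some $h:\Z_q^{n-1}\to\Z_q$. Since
$S-S=\Z_q\setminus\{\pm1\}$, independence forces $h$ to change by $\pm1$ along
every edge.

The $q$ steps of $h$ around a line sum to an odd multiple of $q$, so they are
all equal. Adjacent parallel lines have the same step: otherwise the
difference between the values of $h$ on them would have slope $\pm2$, a unit
modulo $q$, and would vanish somewhere. Thus
$h(x)=h(0)+\sum_{i<n}\varepsilon_ix_i$ with $\varepsilon_i=\pm1$.
\end{proof}

We use \eqref{eq:slabs} with $g=\mathbf1_A$, in the form
\begin{equation}\label{eq:squares}
m_j(A)=\sum_{|J|=j}|A\cap B_J|^2.
\end{equation}
Call a set \emph{balanced} if, for every $J$, its point counts in the
translates of $B_J$ differ by at most one. The positive cases rest on the
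following form of Zhang's criterion~\cite[Theorem~3.2]{Zhang}, which is valid
on any torus.

\begin{lemma}\label{lem:balanced}
Every balanced set $X$ is universally optimal.
\end{lemma}

\begin{proof}
Let $k_J=\min_{y\in G}|X\cap(B_J+y)|$. Translations permute the sets $J$ of
size $j$ and preserve $k_J$, so the sum of $2k_J+1$ over those with $x\in B_J$
does not depend on $x$. By \eqref{eq:squares}, the quantity
\[
\sum_{|J|=j}\bigl(|A\cap B_J|-k_J\bigr)\bigl(|A\cap B_J|-k_J-1\bigr)
\]
therefore differs from $m_j(A)$ by a function of $|A|$. It is always
nonnegative, and it vanishes for $A=X$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $q$ be odd. The stripe is balanced if $q=3$, $n=1$, or $(q,n)=(5,2)$.
\end{proposition}

\begin{proof}
If $J$ has no slab in some direction, each translate of $B_J$ is a union of
parallel lines and contains $s|B_J|/q$ points of $C$. It remains to consider
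nonempty boxes whose sides have at most $s$ points. For $q=3$ these are single
points.

For $n=1$, independence allows at most $\lceil a/2\rceil$ points of $C$ in an
arc of $a$ points, and at most $\lceil(q-a)/2\rceil=s+1-\lceil a/2\rceil$ in
its complement. The count is thus $\lceil a/2\rceil$ or $\lceil a/2\rceil-1$.

For $(q,n)=(5,2)$, a point or an edge contains at most one point of $C$, and a
$2\times2$ square contains at most two. The square contains at least one,
because $S=\{0,2\}$ meets any three consecutive residues.
\end{proof}

Optimality for $n=1$ is also part of the theory of maximally even sets;
see~\cite{BCL}. In all remaining odd cases, one construction beats the stripe.

\begin{lemma}\label{lem:competitor}
Let $q\ge5$ be odd, $n\ge2$, and $(q,n)\ne(5,2)$. The set
\[
C'=\{x\in G:2x_1+4x_2+\cdots+2^nx_n\in I\}
\]
has size $M$, satisfies $m_j(C')=m_j(C)$ for $j<n$, and satisfies
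$m_n(C')<m_n(C)$.
\end{lemma}

\begin{proof}
Both sets have the form $A=\{x:a_1x_1+\cdots+a_nx_n\in a_0I\}$ with units
$a_i\in\Z_q$. The vector $(a_0,\ldots,a_n)$ is $(2,1,\ldots,1)$ for $C$ and
$(1,2,\ldots,2^n)$ for $C'$. Such a set has $s$ points on every line, so it
has size $M$, and each $J$ that misses a direction contributes equally to
\eqref{eq:squares} for $C$ and $C'$. This settles $j<n$. For $j=n$ the
remaining $B_J$ are the cubes $y+I^n$, $y\in G$, each occurring once.

Let $N(r)$ count the solutions $(v_0,\ldots,v_n)\in I^{n+1}$ of
$a_0v_0-a_1v_1-\cdots-a_nv_n=r$ in $\Z_q$. Then
$|A\cap(y+I^n)|=N(a_1y_1+\cdots+a_ny_n)$. Since squaring permutes the $q$th
roots of unity, Parseval's identity gives
\[
\sum_{y\in G}|A\cap(y+I^n)|^2=q^{n-1}\sum_{r\in\Z_q}N(r)^2
=q^{n-2}\sum_{z^q=1}\ \prod_{i=0}^n\Bigl|\sum_{v\in I}z^{2a_iv}\Bigr|^2.
\]
The term $z=1$ is the same for both sets. For $z\ne1$, the relation
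$z^{2s}=\bar z$ gives
$|\sum_{v\in I}z^{2v}|=|1-\bar z|/|1-z^2|=|1+z|^{-1}$. So we must show
$T(C')<T(C)$, where
\[
T(A)=\sum_{z^q=1,\ z\ne1}\ \prod_{i=0}^n|1+z^{a_i}|^{-2}.
\]

For $C'$ the product telescopes: $\prod_{i=0}^n(1+z^{2^i})=(1-w)/(1-z)$ with
$w=z^{2^{n+1}}$. Let $k\in\{1,\ldots,q-1\}$ be the inverse of $2^{n+1}$ modulo
$q$. Then $z=w^k$, and Parseval's identity gives
\[
T(C')=\sum_{w^q=1,\ w\ne1}|1+w+\cdots+w^{k-1}|^2=qk-k^2\le\frac{q^2}4.
\]
For $C$ keep only the two roots $z=-e^{\pm\pi\mathrm i/q}$, at which
$|1+z|<\pi/q$ and $|1+z^2|\le2$. Our hypotheses give
$(q/\pi)^{n-1}\ge\min\{7/\pi,25/\pi^2\}=7/\pi$. As $\pi^4<98$,
\[
T(C)>\frac12\Bigl(\frac q\pi\Bigr)^{2n}
\ge\frac{49q^2}{2\pi^4}>\frac{q^2}4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:classification}
Let $q\ge2$, $n\ge1$, and $f_c(r)=c^r$. For sets of size $M=sq^{n-1}$ in
$\Z_q^n$, the following are equivalent.
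\begin{enumerate}[label=\textup{(\roman*)}]
\item Some set is universally optimal.
\item Some set minimizes $E_{f_c}$ for all $c\in(0,1)$.
\item $q$ is even, $q=3$, $n=1$, or $(q,n)=(5,2)$.
\end{enumerate}
When they hold, the maximum independent sets, the universal optima, and the
minimizers of $E_{f_c}$ for any fixed $c\in(0,1)$ are the same sets, namely
the images of $C$ under Lee isometries.
\end{theorem}

\begin{proof}
Since $(-1)^k\Delta^kf_c(r)=c^r(1-c)^k>0$, (i) implies (ii). If (iii) holds,
then $C$ is universally optimal, by Theorem~\ref{thm:checkerboard} for even
$q$ and by Lemma~\ref{lem:balanced} and Proposition~\ref{prop:positive} for
odd $q$. This gives (i). In that case every maximum independent set is
universally optimal by Lemma~\ref{lem:stripe}, every universal optimum
minimizes $E_{f_c}$, and every minimizer of $E_{f_c}$ is independent by
Lemma~\ref{lem:moments}(b). This proves the last assertion.

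Suppose finally that (iii) fails and that $A$ is a common minimizer as in
(ii). For $f_c$ we have $\gamma_j=c^Dt^j$ with $t=1/c-1$. By \eqref{eq:gap},
every $X$ of size $M$ satisfies
\[
\sum_{j=0}^{D-1}t^j\bigl(m_j(A)-m_j(X)\bigr)\le0\qquad\text{for all }t>0.
\]
Taking $X=C$ and $t\to\infty$ gives $m_{D-1}(A)\le m_{D-1}(C)$. Hence $A$ is
independent, and by Lemma~\ref{lem:stripe} it has the same moments as $C$. Now
take $X=C'$. By Lemma~\ref{lem:competitor}, and since $n<D$, the sum is
positive for small $t$. This is a contradiction.
\end{proof}

\section{Universally optimal sets of density
\texorpdfstring{$1/5$ in $\Z_5^n$}{1/5 in quinary tori}}\label{sec:quinary}

Now let $G=\Z_5^n$, $n\ge2$, $M=5^{n-1}$, and $D=2n$. Put
$\zeta=e^{2\pi\mathrm i/5}$ and $\widehat A(u)=\sum_{x\in A}\zeta^{u\cdot x}$.
Let $\alpha>\beta>0$ be the roots of $z^2=3z-1$, and set
\[
U=1+\alpha t,\qquad W=1+\beta t.
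\]
A \emph{monomial} will mean a product $U^aW^b$. For polynomials in $t$, write
$P\preceq Q$ if $Q-P$ has nonnegative coefficients.

We begin with the Fourier reduction of~\cite[Section~6]{Zhang}. The kernel
\[
K(x)=t^{d(x,0)}(1+t)^{D-d(x,0)}=\sum_{j=0}^D\binom{D-d(x,0)}j\,t^{D-j}
\]
factors over the coordinates. Its transform $F_u=\sum_xK(x)\zeta^{u\cdot x}$
is therefore $\prod_iQ_{u_i}$, where
$Q_v=(1+t)^2+(\zeta^v+\zeta^{-v})t(1+t)+(\zeta^{2v}+\zeta^{-2v})t^2$. That is,
\[
Q_{\pm1}=U,\qquad Q_{\pm2}=W,\qquad Q_0=1+4t+5t^2.
\]
Choose $w\in(0,1)$ with $w\alpha+(1-w)\beta=2$. Then
$w\alpha^2+(1-w)\beta^2=3\cdot2-1=5$, so $Q_0=wU^2+(1-w)W^2$. Thus if $u$ has
$\ell$ zero coordinates, $F_u$ is a convex combination of monomials of degree
$n+\ell$.

For $|A|=M$, Fourier inversion applied to $\sum_{x,y\in A}K(x-y)$ gives
\begin{equation}\label{eq:PA}
\sum_{j=0}^Dm_j(A)\,t^{D-j}=\frac M5\bigl(Q_0^n+4P_A\bigr),\qquad
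P_A=\frac1{4M^2}\sum_{u\ne0}|\widehat A(u)|^2F_u.
\end{equation}
Parseval's identity gives $\sum_{u\ne0}|\widehat A(u)|^2=4M^2$. Expanding each
$F_u$ therefore writes $P_A=\sum_Fp_FF$ as a convex combination of monomials
of degree at least $n$. Comparing coefficients of $t$ in \eqref{eq:PA} and
using \eqref{eq:top}, we find
\begin{equation}\label{eq:slope}
P_A'(0)=\frac{3n}2+\frac{5\nu_1(A)}{2M}.
\end{equation}
The next lemma bounds all coefficients of a monomial from below by affine
functions of its coefficient of $t$.

\begin{lemma}\label{lem:amgm}
Let $F$ and $R$ be monomials with $\deg F>\deg R$. Then
\[
\Gamma_R(F)=F-R\cdot\bigl(1+(F'(0)-R'(0))\,t\bigr)
\]
has nonnegative coefficients. It is zero if $F\in\{RU,RW\}$, and otherwise its
coefficient of $t^2$ is positive.
\end{lemma}

\begin{proof}
For a monomial $H$ we have $\Gamma_{HR}(HF)=H\,\Gamma_R(F)$. Since $H$ has
nonnegative coefficients and constant term $1$, we may assume that $F$ and $R$
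are coprime. If $R=1$, then $\Gamma_R(F)$ consists of the terms of $F$ of
degree at least two, and the claim is clear.

Otherwise $F=(1+at)^N$ and $R=(1+bt)^k$, where $\{a,b\}=\{\alpha,\beta\}$ and
$N>k\ge1$. Then $\Gamma_R(F)=F-\Phi(b)$, where
\[
\Phi(\lambda)=(1+\lambda t)^k\bigl(1+(Na-k\lambda)t\bigr),\qquad
\frac{\partial\Phi}{\partial\lambda}
=k\bigl(Na-(k+1)\lambda\bigr)\,t^2(1+\lambda t)^{k-1}.
\]
So on $\lambda\ge0$ every coefficient of $\Phi$ is largest at
$\lambda_0=Na/(k+1)$, and
\[
\Phi(b)\preceq\Phi(\lambda_0)=\Bigl(1+\frac{Na}{k+1}\,t\Bigr)^{k+1}
\preceq(1+at)^N.
\]
The second inequality holds because $\binom NmN^{-m}$ is nondecreasing in $N$
for each $m$. At $t^2$ it is strict if $N>k+1$. If $N=k+1$, then
$\lambda_0=a\ne b$, and the first inequality is strict at $t^2$.
\end{proof}

Let $\Omega$ be the set of $u\in G$ with no zero coordinate for which the
numbers of coordinates in $\{\pm1\}$ and in $\{\pm2\}$ differ by at most one.
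Along with Main Result~\ref{main:3}, we recover the support condition
of~\cite[Theorem~6.2]{Zhang}.

\begin{theorem}\label{thm:quinary}
For $n\ge2$ and $A\subseteq\Z_5^n$ of size $5^{n-1}$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ is universally optimal.
\item $A$ minimizes $(2n-1)\nu_1+\nu_2$.
\item $\widehat A$ vanishes outside $\{0\}\cup\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $U^aW^b$ \emph{central} if $|a-b|\le1$. A monomial of degree $n$ is
central exactly when it is divisible by every central monomial of degree
$n-1$. Fix a central $R$ of degree $n-1$, and put
$P_*=R\cdot(1+(3n/2-R'(0))t)$. By \eqref{eq:slope} and Lemma~\ref{lem:amgm},
every set $A$ of size $M$ satisfies
\begin{equation}\label{eq:quinary-gap}
P_A-P_*=\frac{5\nu_1(A)}{2M}\,tR+\sum_Fp_F\,\Gamma_R(F)\succeq0.
\end{equation}

Assume (iii). Then $\widehat A(u)=0$ whenever $u\ne0$ and $u_i=0$. By Fourier
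inversion, the $M$ lines in direction $i$ contain equally many points of $A$,
hence one each. This holds for all $i$, so $\nu_1(A)=0$. Moreover, every $F$
with $p_F>0$ is central of degree $n$, so it is $RU$ or $RW$. Thus $P_A=P_*$,
and $A$ minimizes every moment by \eqref{eq:PA} and \eqref{eq:quinary-gap}.
This proves (i). By \eqref{eq:top}, (i) implies (ii).

Assume (ii), so that $A$ minimizes $m_{D-2}$, or equivalently the coefficient
of $t^2$ in $P_A$. The hyperplane orthogonal to $(1,2,1,2,\ldots)\in\Z_5^n$
satisfies (iii), since its transform is supported on the multiples of this
vector and doubling exchanges $\{\pm1\}$ with $\{\pm2\}$. So $P_*$ is
attained, and for our set $A$ the coefficient of $t^2$ in
\eqref{eq:quinary-gap} is zero. By Lemma~\ref{lem:amgm}, every $F$ with
$p_F>0$ has degree $n$ and is divisible by $R$. This holds for each choice of
$R$, so $F$ is central. Hence any $u\ne0$ with $\widehat A(u)\ne0$ has no zero
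coordinate and has $F_u$ central, which is (iii).
\end{proof}

\begin{remark}
In~\cite{Zhang} the optimal sets are also shown to attain linear programming
bounds. The proofs above give this as well. The variable of the ordinary
program is an even function $a\ge0$ on $G$ with $a(0)=1$, total mass $M$, and
nonnegative Fourier transform; it stands for $z\mapsto|A\cap(A+z)|/M$. The
derivation of \eqref{eq:quinary-gap} applies to any such $a$, with its
transform in place of $|\widehat A|^2/M$ and $\sum_{d(z,0)=1}a(z)$ in place of
$2\nu_1(A)/M$. So the sets of Theorem~\ref{thm:quinary} attain this program.

The strengthened program of~\cite[Section~3]{Zhang} includes, for each
nonempty $B_J$, a lower bound on $\sum_za(z)|B_J\cap(B_J+z)|$ that is tight
for balanced sets. Averaging the count in the proof of Lemma~\ref{lem:slabs}
over the pairs with difference $z$ gives
\[
\binom{D-d(z,0)}j=\frac1V\sum_{|J|=j}|B_J\cap(B_J+z)|.
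\]
Hence every balanced set, and in particular each checkerboard, attains that
program for all completely monotone potentials.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AJ} P. Arras and F. Joos, Independent sets in discrete tori of odd
sidelength, \emph{SIAM Journal on Discrete Mathematics} \textbf{39} (2025),
1953--1973.
\bibitem{AB} A. Ashikhmin and A. Barg, Binomial moments of the distance
distribution: bounds and applications, \emph{IEEE Transactions on Information
Theory} \textbf{45} (1999), 438--452.
\bibitem{BDM} D. Bilyk, F. Dai, and R. Matzke, The Stolarsky principle and
energy optimization on the sphere, \emph{Constructive Approximation}
\textbf{48} (2018), 31--60; arXiv:1611.04420.
\bibitem{BDL} N. Bouman, J. Draisma, and J. S. H. van Leeuwaarden, Energy
minimization of repelling particles on a toric grid, \emph{SIAM Journal on
Discrete Mathematics} \textbf{27} (2013), 1295--1312.
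\bibitem{BCL} N. Bushaw, B. Cody, and C. Leffler, Sets of vertices with
extremal energy, \emph{Discrete Mathematics} \textbf{348} (2025),
article~114466.
\bibitem{Chepoi} V. Chepoi, Distance-preserving subgraphs of Johnson graphs,
\emph{Combinatorica} \textbf{37} (2017), 1039--1055; arXiv:1503.04047.
\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points
on spheres, \emph{Journal of the American Mathematical Society} \textbf{20}
(2007), 99--148.
\bibitem{CZ} H. Cohn and Y. Zhao, Energy-minimizing error-correcting codes,
\emph{IEEE Transactions on Information Theory} \textbf{60} (2014), 7442--7450.
\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton
University Press, Princeton, NJ, 1941.
\bibitem{Zhang} T. Zhang, Universal optimality on finite Lee tori, preprint,
2026, arXiv:2611.16377.
\end{thebibliography}
\end{document}
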